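# Exact Vortex Friction and Ballistic Vortex Motion in Triangular Josephson Junction Arrays

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct exact moving-vortex solutions of the classical equations for a triangular array of resistively and capacitively shunted junctions. For a sawtooth current-phase relation, the current-velocity relation reduces to a quadrature, with no cutoff or fitted parameter. At large McCumber-Stewart parameter $\beta$, the friction coefficient is $\eta\simeq F(v)\beta^{1/2}\eta_0$, where $\eta_0$ is the Ohmic estimate and $F$ is elementary. The function $F$ vanishes at $v_*=a\omega_0/2\pi$, where $a$ is the lattice constant and $\omega_0$ the plasma frequency. At this speed $\eta/\eta_0$ grows only as $\ln\beta$. With no shunts and no bias, a vortex can travel at $v_*$ forever and leave the array at rest behind it. We prove this for uniform arrays whose current-phase relation is linear up to $2\pi/3$, and for a row of sinusoidal junctions embedded in a linear array. Ballistic motion therefore does not require quantum effects. The array in which every junction is sinusoidal is not covered.

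## I. Introduction

A vortex in an underdamped Josephson array is often described as a massive particle in a periodic potential.$^{1}$ Such a particle should coast when the bias is removed, and van der Zant *et al.* reported this behavior in triangular arrays.$^{2}$ Classical simulations did not reproduce it. Bobbert,$^{3}$ using piecewise linear junctions, and Geigenmüller, Lobb and Whan$^{4}$ found instead that the vortex loses energy to plasma oscillations. Eckern and Sonin$^{5}$ argued from a continuum theory that this loss is weak in a narrow window of low speeds.

Yu and Stroud$^{6}$ simulated triangular arrays and found no ballistic motion. They also calculated the friction, by linearizing the junctions and inserting a continuum vortex source cut off at the zone boundary. At $v=a\omega_0$ this gave $\eta\approx0.34\beta^{1/2}\eta_0$. They raised the possibility that ballistic motion needs quantum effects, a mechanism studied in Ref. 7. Later work includes a fitted nonlinear friction law$^{8}$ and is reviewed in Ref. 9. To our knowledge, no exact moving vortex has been given for these lattice equations, and no classical ballistic vortex.

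In this paper we obtain both. We first solve self-consistently for a driven vortex with sawtooth junctions. This derives the $\beta^{1/2}$ law with its full velocity dependence, and shows that the law fails at one speed. We then prove that a lossless array carries a vortex with no wake at that speed, for two families of continuous current-phase relations.

The method of prescribing slip times and checking them afterwards comes from dislocation theory.$^{10}$ Loss-free dislocation motion is known there, either at speeds that depend on the force law$^{11}$ or with the help of external wave sources.$^{12}$ The speed found here is fixed by the geometry and the plasma frequency alone.

Section II defines the model, and Section III collects its static fields. Sections IV and V treat the driven vortex and its friction. Section VI presents the ballistic solutions, and Section VII discusses their scope. The longer proofs are in the Appendices.

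## II. Model

We consider an infinite triangular array at zero temperature, with no applied field, self-field or capacitance to ground. Each link $l$ has capacitance $C$, resistance $R$ and supercurrent $I_0f_l(\theta_l)$. Here $\theta_l$ is the difference of the island phases and $I_0=\hbar/2eL$ defines an inductance $L$. We measure current in units of $I_0$ and time in units of $1/\omega_0=\sqrt{LC}$. The link currents are

$$J_l=\ddot\theta_l+\alpha\dot\theta_l+f_l(\theta_l),\qquad \alpha=\beta^{-1/2},\qquad \beta=R^2C/L. \tag{1}$$

They obey $\operatorname{div}J=0$, where the divergence is the flow into an island minus the flow out. For $f_l=\sin\theta$ this is the model of Ref. 6.

One lattice axis is horizontal, and the slanted links are oriented upward. A vertical bias $I=2b$ per island gives a uniform current $b_l$, equal to $b$ on slanted links and $0$ on horizontal ones.

The vortex moves along one zigzag row of slanted links, which we call the *path*. We number these links $m$ from left to right. Link $m$ joins islands $S_{m-1}$ and $S_m$, with $S_m$ on the upper side for even $m$. The triangle $\Delta_m$ has sides $m$ and $m+1$ and apex $S_m$. If successive links slip by $2\pi$ at intervals $\tau$, the reduced speed is $\tilde v=v/a\omega_0=1/2\tau$.

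We treat two kinds of array.

- In a *uniform array* all links have the same $2\pi$-periodic $f$. This is either the sawtooth, $f(\theta)=\theta$ for $|\theta|<\pi$, or any odd Lipschitz function with

$$f'\le1,\qquad f(\theta)=\theta\quad\text{for }|\theta|\le2\pi/3. \tag{2}$$

- In a *channel* the links off the path are linear inductors, $f_l=\theta$. The path junctions have either the sawtooth or $f=\kappa\sin\theta$ with $0<\kappa\le1$.

Let $\delta_m$ be the unit field on link $m$. Let $P\delta_m$, with components $P_{lm}$, be the decaying gradient field that has the same divergence. Write $g_l=\theta_l-f_l(\theta_l)$. If $g$ vanishes off the path, any gradient field satisfying

$$\ddot\theta_l+\alpha\dot\theta_l+\theta_l=b_l+\sum_mP_{lm}\,g_m \tag{3}$$

solves the array equations, because $J=b+Pg-g$ then has no divergence.

## III. Static Fields and Vortex Depinning Current

Let $E(S)$ be the decaying gradient field with unit divergence at island $S$. Let $B(\Delta)$ be the decaying divergence-free field with unit counterclockwise circulation around $\Delta$ and none around any other triangle. Both are differences of lattice Green's functions. They fall off as $1/r$, while $P_{lm}$ falls off as $1/r^2$.$^{13}$

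Comparing divergences and circulations gives

$$P\delta_m=(-1)^m[E(S_m)-E(S_{m-1})]=\delta_m+B(\Delta_m)-B(\Delta_{m-1}). \tag{4}$$

Both forms telescope:

$$\sum_{m\le M}(-1)^mP\delta_m=E(S_M),\qquad \sum_{m\le M}P\delta_m=\sum_{m\le M}\delta_m+B(\Delta_M). \tag{5}$$

By symmetry, $|E|=1/6$ on the six links at $S$, and $E=0$ on the links joining its neighbors. Similarly, $|B|=1/3$ on the sides of $\Delta$, and $|B|=1/6$ on the other sides of the adjacent triangles.

For fixed $l$, the function $E_l(S)$ is harmonic in $S$ except at the ends of $l$. Likewise $B_l(\Delta)$ is harmonic in $\Delta$ except at the two triangles containing $l$. The maximum principle therefore gives

$$|E_l(S)|\le\tfrac16\ \text{ for all }l,\qquad |B_l(\Delta)|\le\tfrac16\ \text{ unless $l$ is a side of }\Delta. \tag{6}$$

On the path, $P_{nm}=p_{n-m}=p_{m-n}$. Appendix A shows that

$$\hat p(q)\equiv\sum_mp_me^{imq}=\frac1{2-\cos q+|\tan(q/2)|\sqrt{4-\cos^2q}}, \tag{7}$$

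and that, with $\lambda=x-\sqrt{x^2-1}$,

$$p_m=\int_1^2\lambda^{|m|}\,[d\mu_+-(-1)^md\mu_-],\qquad d\mu_\pm=\frac{(2\pm x)\,dx}{2\pi x\sqrt{4-x^2}}. \tag{8}$$

Thus $p_m>0$. Equation (4) gives $p_0=1/3$ and $p_1=1/6$. Since $\hat p(0)=1$ and $\hat p(\pi)=0$,

$$p_2+p_4+\dots=p_3+p_5+\dots=\tfrac1{12}. \tag{9}$$

With sawtooth junctions, a static vortex in $\Delta_0$ has phases $b_l+2\pi B_l(\Delta_0)$ modulo $2\pi$. The phase of link 1 is $b+2\pi/3$, so the vortex is depinned at $b=\pi/3$.

## IV. Single Vortex Motion: Exact Results

Take sawtooth junctions and $\alpha<2$, and suppose that link $m$ slips at time $m\tau$. Then $g_m=2\pi H(t-m\tau)$, where $H$ is the unit step. The solution of (3) with the array at rest ahead of the vortex is

$$\theta_l(t)=b_l+2\pi\sum_mP_{lm}\,s(t-m\tau). \tag{10}$$

Here $s$ is the step response of a single link:

$$s(t)=H(t)\Big[1-e^{-\alpha t/2}\Big(\cos\Omega t+\frac{\alpha}{2\Omega}\sin\Omega t\Big)\Big],\qquad \Omega=\sqrt{1-\alpha^2/4}.$$

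Let $\Theta(t)$ denote the phase of link 0. The slip condition $\Theta(0)=\pi$, together with $\sum_{m\ge1}p_m=1/3$, fixes the bias:

$$b=\pi\operatorname{Re}\Big[\Big(1-\frac{i\alpha}{2\Omega}\Big)\Lambda(z)\Big],\qquad z=e^{(i\Omega-\alpha/2)\tau}, \tag{11}$$

$$\Lambda(z)=\sum_mp_mz^{|m|}=\int_1^2\frac{1+\lambda z}{1-\lambda z}\,d\mu_+-\int_1^2\frac{1-\lambda z}{1+\lambda z}\,d\mu_-. \tag{12}$$

At $\beta=\infty$ this becomes

$$b=\pi\hat p(\tau). \tag{13}$$

Equation (10) solves the nonlinear problem only if no junction slips at any other time. Define $\tau_c$ by $\hat p(\tau_c)=1/3$, so that $\cos\tau_c=(\sqrt{97}-7)/8$. Appendix B proves the following.

1. In a sawtooth channel, (10) is a true solution for each $\tau_c<\tau\le\pi$ and all sufficiently large $\beta$, including $\beta=\infty$. This is the range $1/2\pi\le\tilde v<0.414$. At $\beta=\infty$ the upper limit is sharp, since a faster vortex causes a second slip in its wake.
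2. In a uniform sawtooth array, (10) is a true solution for all $(\tau,\alpha)$ near $(\pi,0)$ with $\tau\le\pi$. We do not compute the size of this neighborhood.
3. For $\Omega\tau<\pi$, the linearized equation for the slip times has no growing mode, and its only neutral mode is translation.

The lossless branch has $b<\pi/3$. It therefore coexists with the pinned vortex.

## V. Vortex Friction Coefficient

As in Ref. 6, we define $\eta$ by equating $\eta v$ to the Lorentz force, and compare it with $\eta_0=(h/2ea)^2/R$. In our units,

$$\frac{\eta}{\eta_0}=\frac{\beta^{1/2}\,b}{\pi\tilde v}. \tag{14}$$

Equations (11) and (14) give the friction exactly wherever (10) is a true solution. At fixed speed and $\beta\to\infty$,

$$\frac{\eta}{\eta_0\,\beta^{1/2}}\to F(\tilde v)=\frac1{\tilde v}\,\hat p\Big(\frac1{2\tilde v}\Big). \tag{15}$$

Since $\eta_0\beta^{1/2}$ does not contain $R$, the friction survives removal of the shunts.

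For example, $F(0.2)=0.60$ and $F(1/\pi)=\pi/4$. The spin-wave integral of Ref. 6 has no $\beta^{1/2}$ term at $\tilde v=0.2$, because its cutoff excludes the resonant wave vector. The simulations there, with sinusoidal junctions, gave coefficients between $0.50$ and $0.56$ for $50\le\beta\le400$.

The function $F$ vanishes at

$$v_*=\frac{a\omega_0}{2\pi},$$

where $\tau=\pi$. To find the remaining friction, write $z=-e^{-\epsilon}$ with $\epsilon=\pi\alpha/2+O(\alpha^2)$, and put $x=\cosh k$. Then

$$\Lambda=\int\tanh\frac{k+\epsilon}2\,d\mu_+-\int\coth\frac{k+\epsilon}2\,d\mu_-.$$

This vanishes at $\epsilon=0$. Near $k=0$ we have $d\mu_-=[1+O(k^2)]\,k\,dk/(2\sqrt3\pi)$. Hence

$$\Lambda=\int\frac{2\epsilon\,d\mu_-}{k(k+\epsilon)}+O(\epsilon)=\frac{\epsilon}{\sqrt3\pi}\ln\frac1\epsilon+O(\epsilon).$$

It follows that, in both the channel and the uniform array,

$$\frac{\eta(v_*)}{\eta_0}=\frac{\pi}{2\sqrt3}\ln\beta+O(1). \tag{16}$$

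At this speed the friction tends to zero as $R\to\infty$.

## VI. Ballistic Vortex Motion

Set $\alpha=b=0$ and $\tau=\pi$, and call the resulting solution $\theta^0$. By (5), for $M\pi\le t\le(M+1)\pi$,

$$\theta^0(t)=2\pi\sum_{m\le M}\delta_m+2\pi B(\Delta_M)-2\pi E(S_M)\cos t. \tag{17}$$

This is a static vortex in $\Delta_M$, together with an oscillating charge on the single island $S_M$. At each hop the oscillation passes to the next island, and none remains behind. On the base of $\Delta_M$ we have $|B|=1/3$ and $E=0$. With (6), this shows that

$$|\theta^0_l(t)|\le2\pi/3\quad\text{for every link off the path.} \tag{18}$$

The mechanism appears on taking the divergence of (3). The quantity $\sigma=\operatorname{div}\theta$ obeys $\ddot\sigma+\sigma=\operatorname{div}g$, so each island is a separate oscillator, driven only by its own links. The island $S_m$ receives two equal steps, from links $m$ and $m+1$. When they are half a period apart, the second cancels the oscillation started by the first. The same cancellation is used in feedforward control.$^{14}$

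It does not depend on the shape of the steps. This leads to our main result.

**Ballistic vortex.** *Let $\alpha=b=0$. Consider either*

*(a) any uniform array satisfying (2), or*

*(b) a channel with $f=\kappa\sin\theta$ and any $0<\kappa\le1$.*

*Then the array equations have a solution that travels along the path at speed $v_*$, in which every link tends to rest as $t\to\pm\infty$. The phase of each path junction goes from $0$ to $2\pi$, and that of every other link starts and ends at $0$.*

In case (a) the solution is explicit up to one integration. For $|t|\le\pi/2$, the phase of the slipping junction is $\pi+u(t)$, where

$$\ddot u+\tfrac23u+\tfrac13f(\pi+u)=0,\qquad u(\pm\pi/2)=\pm\pi/3. \tag{19}$$

The whole field is then a time average of (17), as shown in Appendix C. The sawtooth solution reaches each barrier with zero velocity, but these solutions cross it with positive velocity.

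In case (b) every junction on the path is nonlinear at all times. Appendix D proves existence by a variational argument.

## VII. Discussion and Conclusions

Radiation into plasma modes produces friction of order $\beta^{1/2}\eta_0$, but it does not rule out classical ballistic motion. On the triangular lattice the radiation can cancel exactly at $v_*$.

The cancellation needs two crossings per island. Along an axis of a square array there is only one, and (7) is replaced by

$$\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{\sin^2(k/2)}{\sin^2(k/2)+\sin^2(q/2)}=1-\frac{|\sin(q/2)|}{\sqrt{1+\sin^2(q/2)}},$$

which has no zero.

Our results do not contradict the simulations of Ref. 6, in which all junctions are sinusoidal. For such an array the path contributions still cancel at $v_*$. So do those of the horizontal links, which act on an island with opposite signs one full period apart. The cubic nonlinearity of the remaining slanted links has no reason to cancel, and we have not bounded the resulting drag. We therefore do not claim to explain the experiment of Ref. 2.

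We have also not proved that the ballistic solutions themselves are stable. Their oscillating field has an energy that grows logarithmically with array size, as that of the static vortex does. How best to launch them is an open problem. A row of tunnel junctions in an inductor-capacitor lattice would be the most direct test.

## Appendix A: Transfer Coefficients of the Path

Apply $P$ to the source $\sum_me^{imq}\delta_m$, with $0<q<\pi$, and put $c=\cos q$. Let $X$ be the horizontal position in units of $a$, with link $m$ centered at $X=m/2$.

The potential is $\pm A\varrho^ne^{2iqX}$ on the $n$th line of islands above or below the path, where $n=0$ labels the two lines that bound it. Harmonicity for $n\ge1$ requires $c(\varrho+1/\varrho)=4-2c^2$. The decaying root satisfies

$$c/\varrho=2-c^2+\sqrt{(1-c^2)(4-c^2)}.$$

On the upper bounding line, the divergence condition is

$$A(8-4c^2-2c\varrho+2c)=2\cos(q/2),$$

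or $A(c+c/\varrho)=\cos(q/2)$. The phase across a path link is $\hat p=2A\cos(q/2)$, which gives (7).

Rationalizing (7), we find

$$\hat p=\frac1{2c}\Big[1+c-\sqrt{\frac{(1-c^2)(2+c)}{2-c}}\Big].$$

This is analytic in $c$ outside the cuts $[1,2]$ and $[-2,-1]$, and it vanishes at infinity. Cauchy's formula gives

$$\hat p=\int_1^2\sqrt{x^2-1}\,\Big[\frac{d\mu_+}{x-c}-\frac{d\mu_-}{x+c}\Big].$$

Hence $\hat p$ decreases on $0\le q\le\pi$. Equation (8) follows from the expansion $\sqrt{x^2-1}/(x-\cos q)=\sum_m\lambda^{|m|}e^{imq}$.

## Appendix B: Consistency and Stability of the Driven Solution

**Slip velocity and stability.** Put $\vartheta=\Omega\tau\in(0,\pi)$ and $y=\lambda e^{-\alpha\tau/2}\xi$. For $|\xi|\le1$, Eq. (8) gives

$$\Psi(\xi)\equiv\sum_{m\ge1}p_m\dot s(m\tau)\,\xi^m=\frac{\sin\vartheta}{\Omega}\sum_\pm\int\frac{y\,d\mu_\pm}{1\mp2y\cos\vartheta+y^2}.$$

For $|y|<1$, each integrand has an imaginary part with the sign of $\operatorname{Im}y$. Each is also strictly increasing for real $y$. Therefore $\dot\Theta(0)=2\pi\Psi(1)>0$, and the only root of $\Psi(\xi)=\Psi(1)$ in the closed unit disk is $\xi=1$. At $(\tau,\alpha)=(\pi,0)$ we have $\dot\Theta(0)=0$.

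For general slip times $t_n$, the slip condition is

$$\pi=b+2\pi\sum_{m\ge1}p_m\,s(t_n-t_{n-m}).$$

A small perturbation proportional to $\xi^{-n}$ satisfies it exactly when $\Psi(\xi)=\Psi(1)$. This proves statement 3.

**Path junctions.** We need $-\pi<\Theta<\pi$ for $t<0$, and $\pi<\Theta<3\pi$ for $t>0$. Assume $|b|<\pi/3$ and $\tau\le\pi$, and note that $0\le s\le2$. In particular $\Theta\ge b$ at all times.

For $t\le-\tau$, Eq. (9) gives $\Theta\le b+2\pi/3<\pi$.

On $[-\tau,0]$, the phase is a free oscillation about $b+2\pi/3<\pi$. It ends at $\pi$ with nonnegative velocity. Traced backward, it falls monotonically to its center and then stays below the center for a time $\pi/\Omega\ge\tau$. Hence $\Theta<\pi$ on $[-\tau,0)$.

On $[0,\tau]$, the center is $b+4\pi/3>\pi$. The phase rises to it and then stays above it for a time $\pi/\Omega$. Hence $\Theta>\pi$ on $(0,\tau]$.

Finally, for $\alpha=0$, Eqs. (10) and (13) give

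$$\Theta(t)=2\pi+b-2b\cos t-2\pi\sum_{m\tau>t}p_m[1-\cos(t-m\tau)].$$

Thus $\Theta\le2\pi+3b<3\pi$ at all times, and $\Theta\ge4\pi/3-b>\pi$ for $t\ge\tau$. Also $\limsup\Theta=2\pi+3b$, so the solution fails for $b>\pi/3$. This proves statement 1 at $\beta=\infty$.

**Small changes of parameters.** Truncate the sum in (10) to $|m|\le n$. The error is at most $4\pi\sum_{|m|>n}|P_{lm}|$, uniformly in $t$, $\tau$ and $\alpha$.

The truncated sum is constant for $t<-n\tau$ and jointly continuous in $(t,\tau,\alpha)$. For $t>n\tau$ it is a constant plus one damped sinusoid. The initial amplitude of this sinusoid is continuous in the parameters, and at $\alpha=0$ that amplitude is attained.

Consequently, bounds that hold with a positive margin at $(\tau,0)$ persist at nearby parameters, on the whole time axis or on a half-line. This completes statement 1.

For statement 2 we also need $|\theta_l|<\pi$ off the path. At distance $r$ from the path, $|\theta_l-b_l|\le4\pi\sum_m|P_{lm}|=O(1/r)$. Up to translation, only finitely many links remain to be checked. At $(\pi,0)$ they have the margin (18), which persists by the argument just given.

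## Appendix C: Ballistic Vortex in a Uniform Array

**Solution of (19).** The potential $V(u)$ of this equation is even, and $V'$ is Lipschitz. By (2), $V'(0)=V'(\pi/3)=0$. The maximum of $V$ on $[0,\pi/3]$ is therefore attained at a critical point.

For an energy $\mathcal E$ above this maximum, the travel time

$$\int_0^{\pi/3}\frac{du}{\sqrt{2[\mathcal E-V(u)]}}$$

decreases continuously from $\infty$ to $0$ as $\mathcal E$ increases. It equals $\pi/2$ for exactly one energy. This gives an odd solution with $\dot u>0$.

**Construction.** Define $G(t)=g(\pi+u(t))$ for $|t|\le\pi/2$, with $G=0$ earlier and $G=2\pi$ later. Since $f'\le1$, the function $G$ is continuous and nondecreasing. Hence $d\nu=dG/2\pi$ is an even probability measure on $[-\pi/2,\pi/2]$. Set

$$\theta_l(t)=\int\theta^0_l(t-t')\,d\nu(t').$$

By linearity, this solves (3) with source $g_m=G(t-m\pi)$. By (17), every link tends to rest with the required phases. It remains to show that the source equals $g(\theta)$ on every link.

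Off the path, (18) gives $|\theta_l|\le2\pi/3$. Hence $g(\theta_l)=0$, as required.

On link 0, the function $\Theta^0-\pi$ is odd, and so is $\Theta-\pi$. Equation (17) gives $\Theta^0=\frac\pi3(2+\cos t)$ on $[-\pi,0]$. For $t\le-\pi$, Eqs. (9) and (10) give

$$0\le\Theta^0\le2\pi\Big[\frac{1-\cos t}{12}+\frac{1+\cos t}{12}\Big]=\frac\pi3.$$

So for $t\le0$, the phase $\Theta^0$ lies below the nondecreasing function that equals $\pi/3$ up to $t=-\pi$ and equals $\Theta^0$ afterwards. For $t\le-\pi/2$ it follows that

$$0\le\Theta(t)\le\int\frac\pi3\,(2-\sin t')\,d\nu(t')=\frac{2\pi}3,$$

with equality on the right at $t=-\pi/2$. Thus $g(\Theta)=G$ for $t\le-\pi/2$, and by symmetry also for $t\ge\pi/2$.

For $|t|<\pi/2$, Eq. (3) reads

$$\ddot\Theta+\Theta=\tfrac13G+\tfrac{2\pi}3.$$

By (19), $\pi+u$ satisfies the same linear equation. The difference $\Theta-\pi-u$ is odd, so it is a multiple of $\sin t$. It vanishes at $t=-\pi/2$, so it is zero. Hence $g(\Theta)=G$ here too, which proves case (a).

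## Appendix D: Ballistic Vortex in a Sinusoidal Channel

We use a dual action in the sense of Clarke and Ekeland.$^{15}$ Related functionals have been applied to fronts in one-dimensional chains.$^{16}$

**Reduction to one equation.** Let $K_l=\dot\theta^0_l/2\pi$. By (17), $K_l$ and $\dot K_l$ are bounded and $O(1/|t|)$, so both lie in $L^2$. They satisfy

$$\ddot K_l+K_l=\sum_mP_{lm}\,\delta(t-m\pi).$$

Suppose that $G=2\pi H+\chi$, with $\chi$ bounded and in $L^2$. Then $\theta_l=\theta_l^0+K_l*\chi$ solves (3) with $g_m=G(t-m\pi)$. A convolution of two $L^2$ functions vanishes at infinity, so every link tends to rest with the required phases.

For link 0, the convolution is the Fourier multiplier

$$K(\omega)=\frac{\hat p(\pi\omega)}{1-\omega^2}.$$

This is bounded because $\hat p(\pi\omega)=O(|\omega-1|)$ near $\omega=1$.

Write $G=\pi+w$ with $w$ odd, and let $w_0=\pi\operatorname{sgn}t$. Then $\Theta=\pi+Kw$, where $Kw$ means the odd primitive of $K\dot w$. The condition $G=\Theta-\kappa\sin\Theta$ becomes

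$$w=\gamma(Kw),\qquad \gamma(u)=u+\kappa\sin u,\qquad w-w_0\in L^2. \tag{20}$$

**The multiplier.** For $0<\omega<1$, we use (7) and the inequality $\tan(\pi\omega/2)\ge4\omega/[\pi(1-\omega^2)]$ to obtain

$$K\le\frac1{1-\omega^2+4\sqrt3\,\omega/\pi}\le\frac1{1+\omega}.$$

For $\omega>1$ we have $K\le0$. Thus $N=1-K$ is bounded and satisfies

$$N\ge\frac{|\omega|}{1+|\omega|},\qquad N=c_0|\omega|+O(\omega^2),\qquad c_0=\frac{\sqrt3\pi}2.$$

Split $N=N_1+N_2$, with $N_1=(c_0/T)(1-e^{-T|\omega|})$. Note that $N_1\le c_0|\omega|/(1+T|\omega|/2)$. For a sufficiently large fixed $T$, the remainder $N_2$ therefore lies between two positive multiples of $\omega^2/(1+\omega^2)$.

In the time domain,

$$N_1w(t)=\int\Pi(t-t')\,[w(t)-w(t')]\,dt',\qquad \Pi(t)=\frac{c_0}{\pi(t^2+T^2)}.$$

Put $h(t)=\int_t^\infty\Pi$. This positive function decays as $1/t$, so on $(0,\infty)$ it is square integrable but not integrable.

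**The functional.** Define

$$U(w)=\max_u\big[\kappa(1+\cos u)-\tfrac12(u-w)^2\big].$$

This function is even, with $U(\pm\pi)=0$ and $U'(w)=\gamma^{-1}(w)-w$. Taking $u=w$ shows that $U\ge2\kappa d^2/\pi^2$, where $d$ is the distance from $w$ to the nearest odd multiple of $\pi$.

For $w=w_0+\chi$, with $\chi$ odd and in $L^2$, let

$$D[w]=\tfrac12\langle\chi,N\chi\rangle+\langle\chi,Nw_0\rangle+\int U(w)\,dt.$$

Here $Nw_0\in L^2$. For $\kappa<1$, the derivative $U'$ is Lipschitz. Then $D$ is continuously differentiable, with gradient

$$Nw+U'(w)=\gamma^{-1}(w)-Kw.$$

**Lower bound.** For odd $\chi$ and $t>0$,

$$N_1\chi(t)=2h(t)\chi(t)+\int_0^\infty[\Pi(t-t')-\Pi(t+t')]\,[\chi(t)-\chi(t')]\,dt'.$$

The kernel in this integral is symmetric and nonnegative. Also $N_1w_0=2\pi h$ for $t>0$. The $N_1$ part of $D$ is therefore at least

$$2\int_0^\infty h\,(\chi^2+2\pi\chi)\,dt=2\int_0^\infty h\,(w^2-\pi^2)\,dt.$$

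The $N_2$ part equals $\frac12\langle w,N_2w\rangle-\frac12\langle w_0,N_2w_0\rangle$, and both terms are finite.

Since $(\pi^2-w^2)_+\le2\pi d$, we have

$$2h\,(\pi^2-w^2)_+\le\frac{2\kappa}{\pi^2}\,d^2+\frac{2\pi^4}{\kappa}\,h^2.$$

Combining these estimates gives

$$D[w]\ge A_1\|\dot w\|_{H^{-1}}^2+\int_0^\infty\Big[\frac{2\kappa}{\pi^2}\,d^2+2h\,(w^2-\pi^2)_+\Big]dt-\frac{A_2}{\kappa}, \tag{21}$$

with positive constants $A_1$ and $A_2$ independent of $\kappa$.

**Existence.** Take $\kappa_n=\kappa(1-2^{-n})<1$, with corresponding $D_n$ and $\gamma_n$. Ekeland's principle$^{17}$ states that a $C^1$ functional bounded below on a Hilbert space has points with arbitrarily small gradient at which its value is no larger than at any given point.

We thus obtain $w_n$ with $D_n[w_n]\le D_n[w_0]=0$ and

$$w_n=\gamma_n(Kw_n+\epsilon_n),\qquad \|\epsilon_n\|_{L^2}\to0.$$

By (21), a subsequence of $\dot w_n$ converges weakly in $H^{-1}$ to $\dot w$, for some odd $w$. Since $(1+\omega^2)K$ is bounded, $K\dot w_n$ is bounded in $H^1$. The odd functions $Kw_n$ are therefore uniformly Lipschitz, and they converge locally uniformly to $Kw$. It follows that $w_n\to\gamma(Kw)$ locally in $L^2$. Hence $w=\gamma(Kw)$, and $w$ is Lipschitz.

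By Fatou's lemma, the integral in (21) is finite for $w$. Since $w$ is Lipschitz and $\int d^2<\infty$, it converges as $t\to\infty$ to an odd multiple of $\pi$, and it differs from this limit by a function in $L^2(0,\infty)$. Since $\int_0^\infty h=\infty$, the term $h\,(w^2-\pi^2)_+$ forces the limit to be $\pm\pi$.

Replacing $w$ by $-w$ if necessary, we obtain a bounded solution of (20). This proves case (b).
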